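\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\def\lam{\lambda}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\C{\mathbb{C}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Independent sets in the hypercube at complex fugacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C30, 05C31, 82B20}
\keywords{independent sets, hypercube, cluster expansion, Lee--Yang zeros}

\begin{abstract}
Jenssen and Perkins gave an asymptotic expansion for the independence polynomial $Z(\lam)$ of the hypercube $\{0,1\}^d$ at positive $\lam$. We determine the maximal complex domain to which it extends: the exterior of the lima\c{c}on $|1+\lam|^2=1+\sqrt2|\lam|$. The expansion is uniform down to $|\lam|$ of order $\log d/d$. Across the lima\c{c}on a second phase, built on induced matchings, becomes dominant, and we prove an expansion for it as well. It follows that half of the zeros of $Z$ equidistribute on this curve and that the largest modulus of a zero tends to $2+\sqrt2$.
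\end{abstract}

\maketitle

\section{Introduction}

The hypercube $Q_d$ has vertex set $V=\{0,1\}^d$, two vertices being adjacent when their Hamming distance is one. It is bipartite, with parity classes $\cE$ and $\cO$. Its independence polynomial, or hard-core partition function at fugacity $\lam$, is
\[
Z(\lam)=\sum_{I\text{ independent}}\lam^{|I|}.
\]
Korshunov and Sapozhenko~\cite{KS} showed that $Z(1)\sim 2\sqrt e\cdot 2^{2^{d-1}}$, and Galvin~\cite{Galvin} extended Sapozhenko's container proof~\cite{Sap} to other fugacities. Jenssen and Perkins then used the cluster expansion to find asymptotics to every order, in terms of explicit rational functions $L_j$ of $\lam$ which we recall in~\eqref{eqL}.

\begin{theorem}[Jenssen and Perkins~\cite{JP}]\label{thmJP}
There is $C_0$ such that for bounded $\lam\ge C_0\log d/d^{1/3}$ and fixed $k\ge1$,
\begin{equation}\label{eqJP}
Z(\lam)=2(1+\lam)^{2^{d-1}}\exp\Big(\sum_{j=1}^kL_j+\eps_k\Big),\qquad
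|\eps_k|=O\Big(\frac{2^d|\lam|^{k+1}d^{2k}}{|1+\lam|^{d(k+1)}}\Big).
\end{equation}
\end{theorem}

Jenssen, Malekshahian and Park~\cite{JMP} widened the range to $\lam\ge C\log^2d/d^{1/2}$. Hadas and Peled~\cite{HP} proved long-range order, with a coarser estimate for $Z(\lam)$, when $\lam\ge C\log d/d$.

These results concern positive $\lam$. Here we ask where in the complex plane~\eqref{eqJP} is true. Its terms decay rapidly whenever $|1+\lam|>1$, but the answer turns out to be the smaller region
\[
\Omega=\{\lam\in\C:|1+\lam|^2>1+\sqrt2\,|\lam|\}.
\]
Its boundary is the loop $r=\sqrt2-2\cos\theta$, $\pi/4\le\theta\le7\pi/4$, of a lima\c{c}on, which meets the real axis at $0$ and at $-2-\sqrt2$. We exhaust $\Omega$ by the sets
\[
\Omega_\xi=\{\lam:0<|\lam|\le1/\xi,\ |1+\lam|^2\ge1+(\sqrt2+\xi)|\lam|\},\qquad 0<\xi<1/2.
\]
Note that $\Omega_\xi$ contains the real interval $(0,1/\xi]$.

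\begin{theorem}\label{thmMain}
For every $\xi$ there is $C$ such that, for each fixed $k\ge0$, the expansion~\eqref{eqJP} holds as $d\to\infty$, uniformly over $\lam\in\Omega_\xi$ with $|\lam|\ge C\log d/d$.
\end{theorem}

To explain the lima\c{c}on we enlarge the set of ground states. Write $Z_H$ for the independence polynomial of a graph $H$, and $Z_U$ for that of $Q_d[U]$. We call $\cE$ and $\cO$ the \emph{parity states}. The \emph{matching states} are the $2d$ sets
\[
\Big\{v\in V:\sum_{j\ne i}v_j\equiv b \pmod 2\Big\},\qquad i\in[d],\ b\in\{0,1\},
\]
each of which induces $2^{d-2}$ disjoint edges in direction $i$. A \emph{ground state} is a set $A$ of either type, so $Z_A$ is $(1+\lam)^{2^{d-1}}$ or $(1+2\lam)^{2^{d-2}}$. For positive $\lam$ the first is always larger. On $\partial\Omega$ the two have the same modulus.

For $S\subseteq V\setminus A$ put $w_A(S)=\lam^{|S|}Z_{A\setminus N(S)}/Z_A$ if $S$ is independent, and $w_A(S)=0$ otherwise. Define $L_j^A$ by the formal power series
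\begin{equation}\label{eqL}
\sum_{j\ge1}L_j^Ax^j=\log\sum_{S\subseteq V\setminus A}x^{|S|}w_A(S).
\end{equation}
For a parity state this is the coefficient $L_j$ of~\cite{JP}. For a matching state we call it $L_j'$. For example,
\[
L_1=\frac{2^{d-1}\lam}{(1+\lam)^d},\qquad L_1'=2^{d-1}\lam\Big(\frac{1+\lam}{1+2\lam}\Big)^{d-1}.
\]
Our second result describes $Z$ on the boundary curve and on both sides of it.

\begin{theorem}\label{thmTwo}
Every $\lam_0\in\partial\Omega\setminus\{0\}$ has a neighbourhood, independent of $d$, on which for each fixed $k\ge0$
\[
Z(\lam)=2(1+\lam)^{2^{d-1}}\exp\Big(\sum_{j=1}^kL_j+\eps_k\Big)
+2d\,(1+2\lam)^{2^{d-2}}\exp\Big(\sum_{j=1}^kL_j'+\eps_k'\Big),
\]
where $|\eps_k|+|\eps_k'|=O(2^dd^{2k}|1+\lam|^{-d(k+1)})$ uniformly as $d\to\infty$.
\end{theorem}

Just inside the curve the second term dominates by a factor exponential in $2^d$. Hence~\eqref{eqJP} holds on no connected open set that properly contains $\Omega$. For instance, $Z(\lam)\sim2(1+\lam)^{2^{d-1}}$ for fixed real $\lam<-2-\sqrt2$, while $Z(\lam)\sim2d(1+2\lam)^{2^{d-2}}$ for fixed $\lam$ slightly larger than $-2-\sqrt2$.

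The two theorems also locate zeros. The function
\[
\varphi(\lam)=\frac{1+2\lam}{(1+\lam)^2}
\]
maps $\Omega\cup\{\infty\}$ conformally onto the unit disc. Let $\nu$ be the probability measure on $\partial\Omega$ under which $\varphi$ is uniform on the unit circle. This is the equilibrium measure of the curve. Let $\nu_d$ be the uniform distribution on the $2^{d-1}$ zeros of $Z$, counted with multiplicity.

\begin{cor}\label{corZeros}
A closed subset of $\C$ contained in $\Omega$ contains no zero of $Z$ once $d$ is large. On an open set $\cU\supseteq\overline\Omega\setminus\{0\}$, the measures $\nu_d$ converge vaguely to $\nu/2$. In particular, every point of $\partial\Omega$ is a limit of zeros, and the largest modulus of a zero tends to $2+\sqrt2$.
\end{cor}

We do not locate the other half of the zeros. Nor do we treat $|\lam|<C\log d/d$ or optimise $C$. The order $\log d/d$ is natural for~\eqref{eqJP}, since for $1/d\le\lam\le\log d/d$ its error bound no longer improves with $k$.

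The proof in~\cite{JP} sums the absolute values of the weights $w_{\cO}(S)$. This fails at every fixed $\lam\in\Omega$ off the positive axis. Indeed, if the even part of a large Hamming ball has $a$ vertices and $(1+o(1))a$ neighbours, its subsets contribute at least $(1+|\lam|)^a|1+\lam|^{-(1+o(1))a}$, which is exponentially large. We therefore need cancellation, and we obtain it from an inequality valid for all graphs. Let $\tau(H)$ be the minimum size of a vertex cover of $H$.

\begin{theorem}\label{thmIneq}
For every graph $H$ and every $\lam\in\overline\Omega$,
\[
|Z_H(\lam)|\le|1+\lam|^{|V(H)|}\,|\varphi(\lam)|^{\tau(H)},
\]
with equality if $H$ has maximum degree at most one.
\end{theorem}

To exploit this we partition the independent sets exactly into containers, and take absolute values only after summing over each container. We design the container algorithm so that its fingerprints are bounded essentially by the boundary of the region where the container departs from a ground state. This is what allows $|\lam|$ to be as small as $C\log d/d$. Finally, our polymers record only a sparse net of the defects, so that the cancellation takes place inside each polymer weight.

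Section~\ref{secTools} collects standard tools. Section~\ref{secIneq} proves Theorem~\ref{thmIneq}, and Section~\ref{secCont} constructs and estimates the containers. Theorems~\ref{thmMain} and~\ref{thmTwo} are proved together in Section~\ref{secPoly}, and Corollary~\ref{corZeros} in Section~\ref{secZeros}.

\subsection*{Related work}
The combination of containers with the cluster expansion is taken from~\cite{JP}, and the branching scheme behind our containers goes back to Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}. The idea of paying for revealed information with interface energy, using local expansion such as transience of the random walk, is due to Hadas and Peled~\cite{HP}. They implement it with entropy, which requires positive weights. Building on their work, Keevash~\cite{Keevash} showed that the critical fugacity of $\mathbb Z^d$ is asymptotic to $e/(2d)$.

For fixed dimension, de Boer, Buys, Peters and Regts~\cite{BBPR} proved that the zeros for balanced even tori are bounded. That zeros lie along curves where two phases balance is a general principle for lattice models; see~\cite{BBCKK}. In Section~\ref{secIneq} we use Weitz's recursion~\cite{Weitz} together with an invariant sector, in the manner of~\cite{PR,BC}. The matching states are familiar from the work of Kahn and Park~\cite{KahnPark} on maximal independent sets in $Q_d$.

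\section{Polymer models and other tools}\label{secTools}

Throughout, $n=2^d$ and $d$ is large. We write
\[
z=1+\lam,\qquad r=|\lam|,\qquad\theta=\arg\lam,\qquad\rho=|z|,\qquad\ell=\log\rho,\qquad p=\lam/z.
\]
For a vertex set $S$, we write $N(S)$ for its set of neighbours, $N[S]=S\cup N(S)$, $e(S)$ for the number of edges inside $S$, and $\partial S$ for the set of edges leaving it.

A \emph{polymer model} is a finite set of polymers $T$ with complex weights $\omega(T)$ and a symmetric, reflexive incompatibility relation $\nsim$. Its partition function $\Xi$ is the sum of $\prod\omega(T)$ over all pairwise compatible families. A \emph{cluster} $\Gamma$ is a tuple of polymers with connected incompatibility graph. Its weight $\omega(\Gamma)$ is $\prod_{T\in\Gamma}\omega(T)$ times the Ursell coefficient of that graph. As formal power series in the weights, $\log\Xi=\sum_\Gamma\omega(\Gamma)$; see~\cite[Section 2]{JP}.

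\begin{theorem}[Koteck\'y and Preiss~\cite{KP}]\label{thmKP}
Let $f,g$ be non-negative functions on polymers with $\sum_{T'\nsim T}|\omega(T')|e^{f(T')+g(T')}\le f(T)$ for all $T$. Then $\sum_\Gamma\omega(\Gamma)$ converges absolutely to a logarithm of $\Xi$, and for all $T$,
\[
\sum_{\Gamma\nsim T}|\omega(\Gamma)|\exp\Big(\sum_{T'\in\Gamma}g(T')\Big)\le f(T),
\]
where $\Gamma\nsim T$ means that some polymer of $\Gamma$ is incompatible with $T$.
\end{theorem}

In a graph of maximum degree $D$, a vertex lies in at most $(eD)^{t-1}$ connected sets of size $t$ (see e.g.~\cite{GK}). We also need the following isoperimetric facts.

\begin{lemma}\label{lemIso}
Let $S\subseteq V$.
\begin{enumerate}
\item If $|S|\le n/2$, then $|\partial S|\ge|S|$.
\item $|N(S)|\ge d|S|-|S|^2$.
\item If $|S|\le d^5$, then $|N(S)|\ge(d/8+1)|S|$.
\item If $S$ lies in a parity class, then $|N(S)|-|S|\ge c\min\{|S|,n/2-|S|\}/\sqrt d$, where $c>0$ is absolute.
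\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the edge-isoperimetric inequality, and (2) holds because two vertices have at most two common neighbours. In (3), Harper's theorem~\cite{Harper} shows that $|N[S]|$ is minimised by a subset of a ball of radius $6$. Counting edges directed away from the centre gives $|N[S]|\ge(d-6)|S|/7$. For $|S|\le n/4$, part (4) is the estimate used in~\cite{Galvin} and~\cite[Section 3.1]{JP}. For larger $S$, apply that estimate to the complement of $N(S)$ in the other parity class, which has no neighbour in $S$.
\end{proof}

\section{An inequality for independence polynomials}\label{secIneq}

We have $\varphi=1-p^2$ and $|z|^4-|1+2\lam|^2=(\rho^2-1)^2-2r^2$. Hence $\Omega=\{\rho>1,\ |\varphi|<1\}$, and in the coordinate $p$ the set $\Omega\cup\{\infty\}$ is the right lobe of the lemniscate $|1-p^2|<1$. So $\varphi$ maps it conformally onto the unit disc, and extends to a homeomorphism of the closures.

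Put $P_H=Z_H/z^{|V(H)|}$. The following lemma shows that near the boundary, only induced matchings can make $P_H$ large.

\begin{lemma}\label{lemStep}
For $\lam_0\in\partial\Omega\setminus\{0\}$ there are $c>0$ and a neighbourhood of $\lam_0$ on which the following holds. If $H$ has maximum degree at most $D$, where $D\ge1$, then
\[
|P_H|\le\max_M|\varphi|^{|M|}e^{-c(e(H)-|M|)/D},
\]
the maximum being over induced matchings $M$ of $H$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Let $v$ have the maximum degree $\Delta$. If $\Delta\le1$, take $M=E(H)$. Deleting $j$ vertices increases the right-hand side by a factor of at most $e^{cj}$.

At $\lam_0$ we have $r=(\rho^2-1)/\sqrt2=\sqrt2-2\cos\theta$ and $1<\rho\le1+\sqrt2$. Let $\Delta_0\ge1$ be the largest integer with $\rho^{\Delta_0}\le(\rho+1)/\sqrt2$ at $\lam_0$. Its maximality says that $\rho^{-1}+r\rho^{-\Delta_0-2}<1$. So for small $c$ and $\lam$ near $\lam_0$,
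\[
e^c/\rho+r(e^c/\rho)^{\Delta+1}\le1\qquad\text{for all }\Delta>\Delta_0.
\]
For these $\Delta$, the induction step follows from $P_H=z^{-1}P_{H-v}+\lam z^{-\Delta-1}P_{H-N[v]}$.

It remains to prove that $|P_H|\le e^{-c}|P_{H-v}|$ when $2\le\Delta\le\Delta_0$. By conjugation assume that $\lam_0$ lies in the closed upper half-plane, and put $\alpha=\arg z$. Since $\Delta_0\ge2$, at $\lam_0$ we have $\sqrt2\rho^2\le\rho+1$. This gives $\rho<1.3$, then $r<1/2$, and then $1/\sqrt5<\cos\theta<1/\sqrt2$. The number $\ell+i\alpha=\int_0^1\lam(1+t\lam)^{-1}\,dt$ has argument in $[0,\theta]$, so $\alpha\le\ell\tan\theta\le2\ell$. Also $\rho^{\Delta_0-1}<\sqrt2$, so $(\Delta_0-1)\alpha<\log2<\pi/4$. Thus, on a neighbourhood of $\lam_0$,
\begin{equation}\label{eqAngles}
r<1/2,\qquad\pi/4<\theta<\pi/2,\qquad0<(\Delta_0-1)\alpha<\pi/4.
\end{equation}

\emph{The ratios.} For a graph $G$ of maximum degree at most $\Delta_0$ and a vertex $u$, put $R(G,u)=\lam Z_{G-N[u]}/Z_{G-u}$. Call this a \emph{branch ratio} if $u$ has degree less than $\Delta_0$. If $u_1,\dots,u_j$ are the neighbours of $u$, then telescoping gives
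\begin{equation}\label{eqRec}
Z_G=(1+R(G,u))Z_{G-u},\qquad R(G,u)=\frac{\lam}{\prod_{i\le j}(1+R_i)},
\end{equation}
where each $R_i=R(G-\{u,u_1,\dots,u_{i-1}\},u_i)$ is a branch ratio. Under~\eqref{eqAngles}, induction shows that $Z_G\ne0$, that all ratios have modulus at most $r$, and that branch ratios have argument in $[\theta-\pi/4,\theta]$. Indeed, these bounds on $R_i$ imply $|1+R_i|\ge1$ and $0\le\arg(1+R_i)\le\alpha$, which we insert into~\eqref{eqRec}. Moreover, all ratios have modulus at least $r(1+r)^{-\Delta_0}$.

\emph{One neighbour.} Now take $\lam=\lam_0$. We claim that every branch ratio $R$ satisfies
\begin{equation}\label{eqOne}
|1+\lam/(1+R)|\le\rho.
\end{equation}
Write $R=\lam/Y$ with $Y=\prod_i(1+R_i)$. Each term of $Y-1=\sum_iR_i\prod_{l<i}(1+R_l)$ has argument within $\pi/4$ of $\theta$. The equation $|1-p^2|=1$ means that $\re p^{-2}=1/2$, and so $\arg p=\theta-\alpha$ lies in $(0,\pi/4)$. Hence $y=pR/(1+R)$ satisfies
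\[
\re\frac1y=\re\frac1{p^2}+\re\frac{Y-1}{p\lam}\ge\frac12.
\]
Thus $|1-y|\le1$. This is~\eqref{eqOne}, because $z(1-y)=1+\lam/(1+R)$.

\emph{Several neighbours.} Still at $\lam_0$, a direct calculation gives, for real $t$ and $\gamma$,
\[
\rho^2-|1+\lam e^{-t-i\gamma}|^2=re^{-t}\big(f(t)+g(\gamma)\big),
\]
where
\[
f(t)=\sqrt2(e^t-1)+r(1-e^{-t}),\qquad g(\gamma)=2\cos\theta-2\cos(\theta-\gamma).
\]
Both functions vanish at $0$. We have $f''\ge1/2$ on $[0,\infty)$ and $g''\ge0$ on $[0,\pi/2]$, so both are superadditive there. Apply~\eqref{eqRec} to $(H,v)$ and write $1+R_j=e^{t_j+i\gamma_j}$. The $t_j$ lie between two positive constants. The $\gamma_j$ are non-negative, with sum at most $\Delta_0\alpha<\pi/2$. By~\eqref{eqOne}, $f(t_j)+g(\gamma_j)\ge0$ for each $j$. As $\Delta\ge2$, it follows that
\[
f\Big(\sum_jt_j\Big)+g\Big(\sum_j\gamma_j\Big)\ge t_1t_2/2.
\]
So at $\lam_0$ the modulus of $P_H/P_{H-v}=(1+R(H,v))/z$ is at most a constant less than $1$, independent of $H$. These quotients are holomorphic and uniformly bounded where~\eqref{eqAngles} holds, and so are equicontinuous at $\lam_0$. They therefore have modulus at most $e^{-c}$ on a common neighbourhood of $\lam_0$, for some $c>0$.
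\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIneq}]
Lemma~\ref{lemStep} gives $|P_H|\le1$ on $\partial\Omega\setminus\{0\}$, and $P_H(0)=1$. Since $Z_H$ has degree $|V(H)|-\tau(H)$, the function $P_H$ vanishes to order $\tau(H)$ at infinity. The only zero of $\varphi$ in $\overline\Omega\cup\{\infty\}$ is a simple zero at infinity. Now apply the maximum principle to $P_H/\varphi^{\tau(H)}$.
\end{proof}

\begin{cor}\label{corEdges}
For every $\xi$ there is $c>0$ such that $|P_H|\le e^{-c\ell e(H)/D}$ whenever $\lam\in\Omega_\xi$, $D\ge1/r$, and $H$ has maximum degree at most $D$.
\end{cor}

\begin{proof}
If $r\ge\xi/2$, then $|\varphi|\le e^{-c\ell}$ by compactness, and we use $\tau(H)\ge e(H)/D$. Suppose that $r<\xi/2$, so that $2\cos\theta\ge\sqrt2+\xi/2$. For real $t\in[r,2r]$, the value $P_H(t)$ is the probability that a random set of density $q=t/(1+t)\ge r/2$ is independent. Janson's inequality~\cite[Theorem 2.14]{JLR} gives
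\[
P_H(t)\le\exp\Big(-\frac{q^2e(H)}{2(1+2Dq)}\Big)\le\exp\Big(-\frac{re(H)}{16D}\Big).
\]
The function $y\mapsto P_H(ry)$ has modulus at most $1$ on the sector $|\arg y|<\pi/4$, since this sector lies in $\Omega$. By the two-constants theorem~\cite[Section 4.3]{Ransford}, on any compact subset of the sector its modulus is at most a fixed positive power of its maximum modulus on $[1,2]$. Take $y=e^{i\theta}$ and use $\ell\le r$.
\end{proof}

\section{Containers in the hypercube}\label{secCont}

\subsection{Preliminaries}
We measure the distance of $W\subseteq V$ from a ground state $A$ by
\[
b_A(W)=|W\triangle A|+|\partial(W\triangle A)|.
\]
This satisfies the triangle inequality. An edge is \emph{regular} for $A$ if it has exactly one end in $A$. The irregular edges form a perfect matching of $Q_d$ if $A$ is a matching state, and there are none otherwise. A regular edge lies in $\partial(W\triangle A)$ exactly when both or neither of its ends lie in $W$; for an irregular edge the reverse is true. Counting degrees gives
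\begin{equation}\label{eqBeta}
\beta(W):=e(W)+e(V\setminus W)=2e(W)+d(n/2-|W|).
\end{equation}
The sets $W\triangle\cE$ and $W\triangle\cO$ are complementary, with $\beta(W)$ edges between them. So by Lemma~\ref{lemIso}(1),
\begin{equation}\label{eqParity}
\min\{b_\cE(W),b_\cO(W)\}\le2\beta(W).
\end{equation}

A set is \emph{$j$-separated} if its points are at pairwise distances greater than $j$.

\begin{lemma}\label{lemSep}
If $T\subseteq V\setminus A$ is $4$-separated and $W\cap N(T)=\emptyset$, then $b_A(W)\ge d^2|T|/4$.
\end{lemma}

\begin{proof}
There are $\binom d2|T|$ vertices $y$ at distance two from $T$. Each is reached from $T$ by a path of length two whose first edge is regular. The middle vertex of this path lies in $A\setminus W$. So $y$ either lies in $W\triangle A$ or is the outer end of an edge leaving that set.
\end{proof}

\subsection{A container lemma}
For $U\subseteq V$, let $U^*$ be the set of vertices of degree at least two in $Q_d[U]$.

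\begin{lemma}\label{lemCont}
For every $\delta\in(0,1/4)$ there is $C_1$ such that the following holds for large $d$ and all $U\subseteq V$. There is a family $\cF$ of subsets of $U^*$, and for each $F\in\cF$ a set $W_F\subseteq U$ inducing maximum degree at most $\delta d$, such that
\[
Z_U=\sum_{F\in\cF}\lam^{|F|}Z_{W_F}
\qquad\text{and}\qquad
|F|\le C_1\Big(\frac{b_A(W_F)}{d^2}+\frac{|U^*|}{d^{10}}\Big)
\]
for every $F\in\cF$ and every ground state $A$.
\end{lemma}

\begin{proof}
We build a binary tree whose nodes carry sets $F,W$ and a function $g:V\to[0,\infty)$. At the root, $F=\emptyset$, $W=U$ and $g=0$. A vertex of $W$ is \emph{heavy} if it has more than $\delta d$ neighbours in $W$, and \emph{light} otherwise. A node with no heavy vertex is a leaf. At any other node we select $u\in W$ as follows, breaking ties by a fixed order.
\begin{enumerate}
\item If some vertex of $W$ has at least $\delta d/2$ light neighbours, select one.
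\item Otherwise the set $B$ of heavy vertices induces minimum degree at least $\delta d/2$. Let $\Pi_B$ be the transition matrix of simple random walk on $Q_d[B]$. Select $u\in B$ minimising $(\Pi_B^{20}g)(u)$.
\end{enumerate}
In the first child we delete $u$ from $W$. In the second we delete $N[u]$ from $W$ and add $u$ to $F$; if rule (2) was used, we also add the probability distribution $\Pi_B^{20}(u,\cdot)$ to $g$. Thus rule (2) steers the search away from places where it has already found occupied vertices.

Distinct leaves have distinct sets $F\subseteq U^*$. The formula for $Z_U$ follows from $Z_W=Z_{W\setminus\{u\}}+\lam Z_{W\setminus N[u]}$.

Fix a ground state $A$ and a leaf $(F,W,g)$. Write $F=F_1\cup F_2$ according to the rule used, and let $b=b_A(W)$. Call a regular edge \emph{bad} if both or neither of its ends lie in $W$. There are at most $b$ bad edges. Implied constants below depend only on $\delta$.

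When a vertex joins $F_1$, at least $\delta d/2$ light vertices are deleted. Each has at least $(1-\delta)d-1\ge d/2$ regular edges to vertices that were already absent. These edges are bad, and none is counted twice. Hence $|F_1|\le4b/(\delta d^2)$.

For $F_2$, let $\Pi$ be the transition matrix of simple random walk on $Q_d$, so that $\Pi_B\le(2/\delta)\Pi$ entrywise. All entries of $\Pi^{20}$ are $O(d^{-10})$: by Cauchy--Schwarz the largest are on the diagonal, and a closed walk uses each direction an even number of times. For $u\in F_2$, let $K_u$ be its set of heavy neighbours when it is selected. These sets are deleted at once. So they are disjoint, and their union $K$ avoids $W$ and has size at most $d|F_2|$. Separating off the first step of each walk and using the symmetry of $\Pi$, we get
\begin{equation}\label{eqg}
g\le O(1/d)\cdot\Pi^{19}\1_K.
\end{equation}
Put $j(v)=40$ for $v\in W$ and $j(v)=39$ otherwise, and let $h(v)=(\Pi^{j(v)}\1_K)(v)$.

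Consider the step at which $u$ joins $F_2$. Let $g'\le g$ be the function just before this step, and let $\sigma=(\Pi_B^{20}g')(u)$. By the choice of $u$ we have $\Pi_B^{20}g'\ge\sigma$ on $B$, and therefore also $\Pi_B^{21}g'\ge\sigma$ on $B$. By~\eqref{eqg}, there is a constant $C_2$ with $2\sigma\le C_2h(v)/d$ for all $v\in B$. By Markov's inequality, at least half of the unit mass added in this step lands on vertices $v\in B\subseteq U^*$ with
\[
g'(v)\le2\sigma\le C_2h(v)/d.
\]
Over all steps, a vertex receives at most $C_2h(v)/d+O(d^{-10})$ mass in this way. Therefore
\begin{equation}\label{eqF2}
|F_2|=O\Big(\frac1d\sum_vh(v)+\frac{|U^*|}{d^{10}}\Big).
\end{equation}

Give each walk of length $j$ the weight $d^{-j}$. A walk of length $j(v)$ from $v$ that alternates between $W$ and its complement ends in $W$. So every walk counted by $h(v)$ uses a bad edge or an irregular edge. The walks of length $39$ or $40$ that use a bad edge have total weight $O(b/d)$. Those that end in $K$ and use an irregular edge have total weight $O(|K|/d)$, as we see by reversing them. Hence $\sum_vh(v)=O(b/d+|F_2|)$. Substitute this into~\eqref{eqF2} and absorb the term $O(|F_2|/d)$ into the left-hand side.
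\end{proof}

\subsection{The weight of a container}
Near $\partial\Omega$ we need a stability statement for induced matchings.

\begin{lemma}\label{lemStab}
Let $M$ be an induced matching of $Q_d[W]$ with $\mu$ edges, and put
\[
\zeta=d(n/2-|W|)+3(e(W)-\mu).
\]
Then $\zeta\ge0$ and $\mu\le n/4$, and some ground state $A$ satisfies
\[
b_A(W)+|\mu-e(A)|=O(\sqrt d\,\zeta).
\]
\end{lemma}

\begin{proof}
Write $\beta=\beta(W)$ and $q=e(W)-\mu\ge0$, so that $\zeta=\beta-2\mu+q$. The edges in a given direction form a copy of $Q_{d-1}$, in which two edges are adjacent if they are opposite sides of a square. Its parity classes are the edge sets of two matching states. For a matching state $A$, let $M_A$ be the set of edges of $M$ inside $A$, and let $N_A$ be the neighbourhood of $M_A$ in this copy of $Q_{d-1}$. The sets $M_A$ partition $M$, and the sets $N_A$ are disjoint.

Suppose that $f'\in N_A$ is opposite $f\in M_A$ and has an end in $W$. Then a side $f''$ of their square joins $f$ to $f'$, lies inside $W$, and is not in $M$. As $M$ is induced, $f$ is the only edge of $M$ meeting $f''$. So $f''$ determines $f'$. Hence $\sum_A|N_A|\le e(V\setminus W)+q$, and Lemma~\ref{lemIso}(4) gives
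\begin{equation}\label{eqStab}
\frac c{\sqrt d}\sum_A\min\{|M_A|,n/4-|M_A|\}\le\sum_A(|N_A|-|M_A|)\le\beta-2\mu.
\end{equation}
In particular $\beta\ge2\mu$, so both $q$ and $\beta-2\mu$ lie in $[0,\zeta]$. By~\eqref{eqBeta}, $|W|\le n/2+2q/d$. Applying this last inequality to the vertex set of $M$ shows that $\mu\le n/4$.

If $|M_A|\le n/8$ for all $A$, then~\eqref{eqStab} gives $\mu=O(\sqrt d\,\zeta)$. Since $\beta\le2\mu+\zeta$, a parity state works by~\eqref{eqParity}.

Otherwise choose $A$ with $|M_A|>n/8$. Then $n/4-|M_A|=O(\sqrt d\,\zeta)$, and the same bound follows for $n/4-\mu$ and for $|A\setminus W|$. The set $Y=W\triangle A$ has size $2|A\setminus W|+|W|-n/2=O(\sqrt d\,\zeta)$. At most $|Y|$ of the $n/2$ irregular edges lie in $\partial Y$. Counting regular and irregular edges separately gives
\[
\beta\ge(|\partial Y|-|Y|)+(n/2-|Y|).
\]
As $\beta\le n/2+\zeta$, we conclude that $|\partial Y|\le2|Y|+\zeta$.
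\end{proof}

We prove Theorems~\ref{thmMain} and~\ref{thmTwo} together. In each of the two settings below we choose a family $\cA$ of ground states and a number $\kappa$.

\smallskip
\emph{Setting I.} Here $\lam\in\Omega_\xi$ and $r\ge C\log d/d$, with $C$ large in terms of $\xi$. We take $\cA=\{\cE,\cO\}$ and $\kappa=\ell/(2d)$.

\smallskip
\emph{Setting II.} Here $\lam$ lies in a closed disc around $\lam_0\in\partial\Omega\setminus\{0\}$. We choose the disc so small that on it Lemma~\ref{lemStep} applies, $r>0$, $\rho^2\ge1+4r/3$ and $\rho|\varphi|>1$. Put $\eta=\log|\varphi|$ and $\eta_0=d^{-5/3}$, and take
\[
(\cA,\kappa)=\begin{cases}
(\text{the parity states},\ \eta_0/4)&\text{if }\eta<-\eta_0,\\
(\text{all ground states},\ 5\eta_0)&\text{if }|\eta|\le\eta_0,\\
(\text{the matching states},\ \eta_0/4)&\text{if }\eta>\eta_0.
\end{cases}
\]

From now on, constants may depend on $\xi$ or on the disc, but not on $C$. In both settings $r$ is bounded, $r\ge1/d$ and $\rho^2\ge1+4r/3$. In particular $\ell/r$ is bounded below. With $s=\min\{|\cA|,\log d\}$, we may therefore assume that
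\begin{equation}\label{eqLarge}
\frac{\ell d}{\log d}\quad\text{and}\quad\frac{\kappa d^2}{s\log d}\quad\text{exceed any prescribed constant.}
\end{equation}
Put $Z_*=\max_{A\in\cA}|Z_A|$. Since $|Z_A|=\rho^{n/2}|\varphi|^{e(A)}$, we also have
\begin{equation}\label{eqZstar}
\rho^{n/2}\le Z_*\le e^{\kappa n/20}|Z_A|\qquad\text{for all }A\in\cA.
\end{equation}

\begin{lemma}\label{lemEnergy}
There is a constant $\delta\in(0,1/4)$ such that if $W$ induces maximum degree at most $\delta d$, then $|Z_W|\le|Z_A|e^{-\kappa b_A(W)}$ for some $A\in\cA$.
\end{lemma}

\begin{proof}
In Setting I, apply Corollary~\ref{corEdges} with $D=\delta d$ and $\delta\le c/2$. This gives
\[
\log|Z_W|\le\ell|W|-2\ell e(W)/d=\ell n/2-\ell\beta(W)/d,
\]
and we finish with~\eqref{eqParity}.

In Setting II, apply Lemma~\ref{lemStep} with $D=\delta d$, where $c/\delta\ge3\ell$ on the disc. For some induced matching, in the notation of Lemma~\ref{lemStab},
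\[
\log|Z_W|\le\ell|W|+\eta\mu-3\ell(e(W)-\mu)/d=\ell n/2+\eta\mu-\ell\zeta/d.
\]
Let $A$ be given by Lemma~\ref{lemStab}. Since $\eta_0\sqrt d=o(1/d)$,
\[
\log|Z_W|\le\ell n/2+\eta\mu-5\eta_0\big(b_A(W)+|\mu-e(A)|\big).
\]
Recall that $0\le\mu\le n/4$. If $A\in\cA$, then $\eta(\mu-e(A))\le\eta_0|\mu-e(A)|$, and we are done. Otherwise take any $A'\in\cA$, which is of the other type. Then
\[
\eta(\mu-e(A'))\le-\eta_0\big(n/4-|\mu-e(A)|\big),
\]
and so $\log|Z_W/Z_{A'}|\le-\kappa(n+b_A(W))$. The set $A\triangle A'$ is a subcube of dimension $d-1$, so $b_{A'}(W)\le n+b_A(W)$.
\end{proof}

\begin{cor}\label{corUpper}
Let $U\subseteq V$ and $t\ge1$. Suppose that $|U^*|\le d^{10}t$, and that $b_A(W)\ge d^2t/4$ for all $W\subseteq U$ and $A\in\cA$. Then
\[
|Z_U|\le e^t\max_{A\in\cA,\ W\subseteq U}|Z_A|e^{-\kappa b_A(W)/2}.
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lemCont}. For each $F\in\cF$, let $A$ be given by Lemma~\ref{lemEnergy} for $W_F$. The hypotheses give $|F|\le5C_1b_A(W_F)/d^2$. By~\eqref{eqLarge}, it follows that $r^{|F|}e^{-\kappa b_A(W_F)/2}\le d^{-10|F|}$. Finally, $\sum_{F\subseteq U^*}d^{-10|F|}\le e^t$.
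\end{proof}

\section{The net polymer model}\label{secPoly}

\subsection{Nets and their weights}
Let $X\subseteq V$ be linearly ordered. To form the \emph{$j$-net} of $S\subseteq X$, scan $S$ in order and keep each vertex that is at distance more than $j$ from all those already kept. For a $j$-separated $T\subseteq X$, let $\widehat T$ consist of $T$ and all vertices of $X$ within distance $j$ of an earlier vertex of $T$. Then $S$ has net $T$ if and only if $T\subseteq S\subseteq\widehat T$.

Thus the sets with a given net form an interval in the Boolean lattice. So do the sets whose net begins with $T$: for these we also allow every vertex after $\max T$. A non-empty intersection of intervals is an interval. If $T$ is independent, the independent sets in an interval $[T,T']$ have total weight
\begin{equation}\label{eqInterval}
\lam^{|T|}Z_{T'\setminus N[T]}.
\end{equation}

For each ground state $A$ fix an order on $V\setminus A$, in such a way that the orders for states of the same type correspond under automorphisms of $Q_d$. For $4$-separated $T\subseteq V\setminus A$, put
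\[
\omega_x(T)=\sum_{T\subseteq S\subseteq\widehat T}x^{|S|}w_A(S),\qquad\omega(T)=\omega_1(T).
\]
The weight $w_A$ is multiplicative over sets at distance at least $4$. Hence $\omega_x$ is multiplicative over sets at distance at least $12$.

Let $m=\lceil n/d^{10}\rceil$. A \emph{polymer} for $A$ is a $4$-separated set $T\subseteq V\setminus A$, with $1\le|T|<m$, that is connected when we join vertices at distance at most $11$. Two polymers are compatible if their distance is at least $12$. Let $\Xi_A$ be the partition function with weights $\omega$. It depends only on the type of $A$. For a cluster $\Gamma$, write $\|\Gamma\|=\sum_{T\in\Gamma}|T|$.

\begin{lemma}\label{lemKP}
Let $A\in\cA$. Every polymer satisfies $|\omega(T)|\le d^{-40|T|}$. Any weights obeying this bound satisfy the condition of Theorem~\ref{thmKP}, and
\begin{equation}\label{eqKP}
\sum_T|\omega(T)|d^{|T|}\le\sum_\Gamma|\omega(\Gamma)|d^{\|\Gamma\|}\le nd^{-15}.
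\end{equation}
\end{lemma}

\begin{proof}
Let $t=|T|$. By~\eqref{eqInterval}, $\omega(T)=\lam^tZ_U/Z_A$ with $U=(A\cup\widehat T)\setminus N[T]$. Every vertex of $U^*$ is within distance $5$ of $T$, so $|U^*|\le d^5t$. Let $W\subseteq U$. Lemma~\ref{lemSep} gives $b_A(W)\ge d^2t/4$. Distinct ground states are distinct affine hyperplanes of $\mathbb F_2^d$, so they share at most $n/4$ vertices. Thus for $A'\ne A$,
\[
b_{A'}(W)\ge|A'\setminus U|\ge n/4-d^4t\ge n/5.
\]
Corollary~\ref{corUpper}, \eqref{eqZstar} and~\eqref{eqLarge} now give
\[
|\omega(T)|\le(er)^t\max\{e^{-\kappa d^2t/8},e^{-\kappa n/20}\}=(er)^te^{-\kappa d^2t/8}\le d^{-40t}.
\]

Take $f(T)=d^{-15}|T|$ and $g(T)=|T|\log d$. For each vertex $v$,
\[
\sum_{T\ni v}|\omega(T)|e^{f(T)+g(T)}\le\sum_{t\ge1}(ed^{11})^{t-1}(ed^{-39})^t\le d^{-26}.
\]
At most $d^{11}|T|$ vertices are within distance $11$ of $T$, so the condition of Theorem~\ref{thmKP} holds. Summing its conclusion over the polymers of size one proves~\eqref{eqKP}.
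\end{proof}

\subsection{Approximating the partition function}

\begin{lemma}\label{lemApprox}
We have $Z(\lam)=\sum_{A\in\cA}Z_A\Xi_A+O(d^2e^{-m}Z_*)$.
\end{lemma}

\begin{proof}
Say that an independent set $I$ is \emph{close} to $A$ if the $4$-net of $I\setminus A$ has fewer than $m$ points. The sets close to $A$ have total weight $Z_A\sum_{|T|<m}\omega(T)$, where $T$ ranges over $4$-separated subsets of $V\setminus A$. This sum differs from $\Xi_A$ only by the compatible families of total size at least $m$. By~\eqref{eqKP}, these contribute at most
\[
d^{-m}\prod_{\text{polymers }T}\big(1+|\omega(T)|d^{|T|}\big)\le d^{-m}e^{nd^{-15}}\le e^{-m}
\]
in modulus. It remains to deal with the sets that are close to several members of $\cA$, or to none.

Fix an order on $V$, which we use to define $8$-nets. There are $e^{O(m\log d)}$ subsets of $V$ of size at most $4m$. If $I$ is close to distinct states $A$ and $A'$, its two nets confine it to $A\cap A'$ together with $O(md^4)$ further vertices. If the $8$-net of $I$ has fewer than $4m$ points, that net confines $I$ to $O(md^8)$ vertices. For each of these families, the sum of $r^{|I|}$ is at most
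\[
e^{O(m\log d)}(1+r)^{n/4+O(n/d^2)}\le e^{-m}\rho^{n/2}\le e^{-m}Z_*.
\]
Here we used $r\ge1/d$ and $\rho^2/(1+r)\ge e^{cr}$ for a constant $c>0$. There are $O(d^2)$ such families.

We are left with the sets $I$ that are close to no member of $\cA$ and whose $8$-net has at least $4m$ points. Let $T_0$ consist of the first $4m$ points of that net, and put
\[
\cA_0=\{A\in\cA:|T_0\setminus A|<m\}.
\]
If $A\in\cA\setminus\cA_0$, no independent set containing $T_0$ is close to $A$, because no vertex is within distance $4$ of two points of $T_0$.

We claim that $|\cA_0|=O(s)$. Choose $v\in T_0$ uniformly and put $y_i=\sum_{j\ne i}v_j\bmod2$. The map $v\mapsto y$ is at most two-to-one, so the entropies of the $y_i$ sum to at least $\log_2(2m)\ge d-10\log_2d$ bits. If a matching state in direction $i$ belongs to $\cA_0$, then $y_i$ takes one value with probability above $3/4$, and so has entropy below $0.9$. This can happen for only $O(\log d)$ indices $i$, which proves the claim.

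For $A\in\cA_0$, let $T_A$ consist of the first $m$ points of the $4$-net of $I\setminus A$. Classify the remaining sets $I$ by $T_0$ and $(T_A)_{A\in\cA_0}$. There are $e^{O(sm\log d)}$ classes. These data already force $I$ to be close to no member of $\cA$. So each non-empty class consists of all independent sets in an interval with least element $T=T_0\cup\bigcup_{A\in\cA_0}T_A$. By~\eqref{eqInterval} its weight is $\lam^{|T|}Z_U$, where $U\cap N(T)=\emptyset$ and $|T|=O(sm)$.

For every $A\in\cA$, the set $T\setminus A$ contains a $4$-separated set of size $m$. By Lemma~\ref{lemSep}, and since $|U^*|\le n\le d^{10}m$, we may apply Corollary~\ref{corUpper} with $t=m$. Together the classes contribute at most
\[
\exp\big(O(sm\log d)-\kappa d^2m/8\big)Z_*\le e^{-m}Z_*
\]
in modulus, by~\eqref{eqLarge}.
\end{proof}

Next we show that the net polymers reproduce the coefficients defined in~\eqref{eqL}. Put $\rho_A=\rho$ for a parity state and $\rho_A=\rho\min\{1,|\varphi|\}$ for a matching state. Then $\rho_A^d\ge\rho^d/2$ for $A\in\cA$. In Setting II, $\rho_A$ exceeds a constant greater than one for every ground state.

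\begin{lemma}\label{lemTrunc}
Fix $j\ge1$ and $k\ge0$. For $A\in\cA$, and in Setting II for every ground state $A$,
\begin{equation}\label{eqLj}
|L_j^A|=O\big(nd^{2j-2}r^j\rho_A^{-dj}\big).
\end{equation}
For $A\in\cA$,
\begin{equation}\label{eqTrunc}
\log\Xi_A=\sum_{j=1}^kL_j^A+O\big(nd^{2k}r^{k+1}\rho^{-d(k+1)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Deleting a vertex from a parity state multiplies $Z_A$ by $1/z$. Deleting one or both ends of an edge of a matching state multiplies it by $1/(z\varphi)$ or $1/(z^2\varphi)$ respectively. Hence, for $S\subseteq V\setminus A$,
\begin{equation}\label{eqw}
|w_A(S)|\le r^{|S|}\rho_A^{-|N(S)\cap A|}\le r^{|S|}\rho_A^{|S|-|N(S)|}.
\end{equation}
Join two vertices of $V\setminus A$ if they are adjacent or have neighbours in the same component of $Q_d[A]$. This graph has maximum degree $O(d^2)$, and $w_A(S)$ factorises over the components of $S$ in it. Taking its connected sets as polymers, $L_j^A$ is the total weight of the clusters of size $j$. There are $O(nd^{2j-2})$ of these. Each has weight $O(r^j\rho_A^{-dj})$ by~\eqref{eqw} and Lemma~\ref{lemIso}(2). This proves~\eqref{eqLj}.

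Now let $A\in\cA$ and return to the net polymers. Consider the polynomial
\[
\Psi(x)=\sum_{\|\Gamma\|\le d}\omega_x(\Gamma).
\]
By~\eqref{eqKP}, $|\log\Xi_A-\Psi(1)|\le nd^{-d}$. Since $x^{|T|}$ divides $\omega_x(T)$ and $m>d$, the coefficient of $x^j$ in $\Psi$ is $L_j^A$ for each $1\le j\le d$.

Suppose that $|T|\le d$ and $|x|\le e^{\ell d/16}$. Every $S\subseteq\widehat T$ has size at most $d^5$. By~\eqref{eqw}, Lemma~\ref{lemIso}(3) and~\eqref{eqLarge},
\[
|x^{|S|}w_A(S)|\le(2re^{-\ell d/16})^{|S|}\le d^{-41|S|}.
\]
So $|\omega_x(T)|\le d^{-41|T|}(1+d^{-41})^{d^4|T|}\le d^{-40|T|}$. Applying~\eqref{eqKP} to these weights, with larger polymers given weight zero, shows that $|\Psi(x)|\le n$. With $J=32(k+1)$, Cauchy's estimates give
\[
\Big|\log\Xi_A-\sum_{j\le J}L_j^A\Big|\le nd^{-d}+2n\rho^{-2d(k+1)}=O\big(nr^{k+1}\rho^{-d(k+1)}\big),
\]
because $\rho$ is bounded and $\rho^{-d}\le1/d\le r$. The terms with $k<j\le J$ are covered by~\eqref{eqLj}, since $d^2r\rho^{-d}\le1$.
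\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmMain} and~\ref{thmTwo}]
By~\eqref{eqKP}, $|\Xi_A|\ge e^{-nd^{-15}}=e^{-o(m)}$ for $A\in\cA$. In Lemma~\ref{lemApprox}, collect the equal terms that come from states of the same type. The error can then be absorbed as a factor $\exp(O(e^{-m/2}))$ in a term with $|Z_A|=Z_*$. The quantity $e^{-m/2}$ is much smaller than the error bound in~\eqref{eqTrunc}, which is at least $e^{-O(d)}$. So~\eqref{eqTrunc} proves Theorem~\ref{thmMain}, and also Theorem~\ref{thmTwo} when $|\eta|\le\eta_0$.

When $|\eta|>\eta_0$ in Setting II, we have obtained just one of the two terms of Theorem~\ref{thmTwo}. Consider the other, with its error set to zero. By~\eqref{eqLj} and~\eqref{eqKP}, its ratio to the term we have is at most $d\exp(-\eta_0n/4+O(nd^{-15}))\le e^{-m}$ in modulus. We may therefore insert it, at the cost of changing the error in the dominant term by $O(e^{-m})$.
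\end{proof}

\section{Zeros via the cluster expansion}\label{secZeros}

\begin{proof}[Proof of Corollary~\ref{corZeros}]
The circle $|\lam|=4$ lies in $\Omega_{1/4}$, and $\rho\ge3$ on it. By Theorem~\ref{thmMain} with $k=0$, we have $Z/(2z^{n/2})\to1$ uniformly there. By Rouch\'e's theorem, all $n/2$ zeros of $Z$ lie in $|\lam|<4$ for large $d$. A compact subset of $\Omega$ lies in some $\Omega_\xi$ and is bounded away from $0$, so Theorem~\ref{thmMain} shows that it is eventually free of zeros. This proves the first assertion.

Let $\cU$ be the union of $\Omega$ and the interiors of the discs from Setting II. It is connected, and $\rho>1$ on it. The functions $u_d=(2/n)\log|Z|$ are subharmonic and at most $2\log(1+|\lam|)$. By Theorems~\ref{thmMain} and~\ref{thmTwo} with $k=0$,
\[
u_d\longrightarrow\log|1+\lam|+\tfrac12\max\{0,\log|\varphi|\}
\]
at every point of $\cU\setminus\partial\Omega$. A sequence of subharmonic functions on a domain that is locally bounded above, and bounded below at one point, is precompact in $L^1_{\mathrm{loc}}$~\cite[Theorem 4.1.9]{Hormander}. So the convergence holds in $L^1_{\mathrm{loc}}(\cU)$, and the Laplacians converge vaguely.

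The Laplacian of $u_d$ is $2\pi\nu_d$. The Laplacian of $y\mapsto\max\{0,\log|y|\}$ is $2\pi$ times the uniform distribution on the unit circle. On $\cU$ the function $\log|1+\lam|$ is harmonic, and $\varphi$ is locally conformal because $\varphi'=-2\lam/(1+\lam)^3$. Finally, the set of points of $\cU$ with $|\varphi|=1$ is $\partial\Omega\setminus\{0\}$, which $\varphi$ maps bijectively onto the circle minus the point $1$. Hence $\nu_d\to\nu/2$ vaguely on $\cU$.

The support of $\nu$ is all of $\partial\Omega$, so every point of this curve, including $-2-\sqrt2$, is a limit of zeros. As $\Omega$ contains every $\lam$ with $|\lam|>2+\sqrt2$, the last assertion follows.
\end{proof}

\end{document}
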